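# Doubly Robust Inference for Non-probability Samples from a Single Bayesian Fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rafei, Flannagan, West and Elliott correct a non-probability sample by fitting Bayesian models once to the full data and inserting the posterior draws into a doubly robust estimator. With flexible priors this estimator can be inconsistent even when the pseudo-weights are exact. We add a leave-one-out correction computed from the same draws and prove a finite-sample error bound for every bounded prior. The samples may overlap, the reference design is arbitrary, and no entropy condition or sample splitting is needed. The bound is the product of the two model errors, as under cross-fitting, plus one term that measures dependence in the posterior. That term is negligible for log-concave priors and for a suitably localized version of Bayesian additive regression trees. A minimax lower bound shows that, for general priors, no method based on the draws can reduce it by more than a factor logarithmic in their number.

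## 1. Introduction

A large non-probability sample can support population inference if a reference survey measures the same covariates. One can estimate pseudo-weights by quasi-randomization (QR), or impute the outcome in the reference survey with a prediction model (PM); see Elliott and Valliant (2017). Augmented inverse propensity weighting (AIPW) combines the two (Robins et al., 1994). With parametric working models it is doubly robust (DR), that is, consistent when either model is right (Chen, Li and Wu, 2020).

Rafei et al. (2021) extend this approach to Bayesian models, including Bayesian additive regression trees (BART; Chipman et al., 2010). Their procedure fits each model once, to all the data. Their proof of double robustness assumes essentially disjoint samples and treats the predictions as fixed. A flexible posterior, however, predicts differently for units it has seen, and the resulting bias need not vanish.

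Existing remedies either split the data or restrict the fit.

- Seaman et al. (2025) use cross-fitting to obtain root-$n$ inference for non-probability samples when the product of the two model errors is $o(n^{-1/2})$.
- Antonelli et al. (2022) average DR estimators over posterior draws. The theory of Wu et al. (2026) for such averages uses sample splitting.
- Yiu et al. (2023) use a full-sample posterior under Donsker or equicontinuity conditions.
- Breunig et al. (2025) identify the bias that remains for BART without those conditions, and remove it with pilot fits from separate data or cross-fitting.
- Chen, Syrgkanis and Austern (2022) avoid splitting for learners on which a single observation has $o(n^{-1/2})$ influence.

This article determines how much double robustness can be recovered from one full-sample posterior. First, we give a corrected estimator and bound its error for every bounded prior (Theorem 1). It attains the cross-fitted rate for all bounded log-concave priors. For BART fitted separately on cells of the covariate space, it needs only the product condition, however rough the regression function is. Second, we show that the one extra term in the bound is unavoidable, up to a logarithm, for every estimator that uses posterior draws (Theorem 2).

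Several tools are borrowed. The reweighting is importance-sampling cross-validation (Gelfand et al., 1992). Leave-one-out predictions appear in AIPW estimators in Wu and Gagnon-Bartsch (2018), and our pairwise covariance calculation is of a type used for cross-validation (Kale et al., 2011). The dependence measure is related to spectral independence (Anari et al., 2020). The lower bound follows the structure-agnostic viewpoint of Balakrishnan et al. (2023) and Jin and Syrgkanis (2024), whose pilot fits are independent of the sample. To handle in-sample draws we use a Poisson–Dirichlet invariance from spin glass theory (Ruelle, 1987; Bolthausen and Sznitman, 1998).

Section 2 presents the estimator, its variance and its optimality. Section 3 studies three families of priors, and Section 4 discusses limitations. Proofs are in the Appendix.

## 2. Methods

### 2.1 Notation

Let $U=\{1,\dots,N\}$ be a finite population. All probabilities are conditional on its covariates. For $z\in\mathbb R^N$ write $\langle z\rangle=N^{-1}\sum_i z_i$ and $\|z\|^2=\langle z^2\rangle$, with products of vectors taken coordinatewise. The target is $\bar y_U=\langle y\rangle$.

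The non-probability sample $S_B$ has inclusion indicators $\delta_i$, and $y_i$ is observed only on $S_B$. The reference survey $S_R$ has indicators $\delta_i^R$ and inclusion probabilities $\pi_i^R>0$. Its Hájek mean is
$$H(z)=\hat N_R^{-1}\sum_{i\in S_R}z_i/\pi_i^R,\qquad \hat N_R=\sum_{i\in S_R}1/\pi_i^R .$$
We assume the following.

**C1. Positivity and ignorability.** The $2N$ variables $\delta_i,y_i$ are independent, with $\pi_i=P(\delta_i=1)>0$, $m_i=Ey_i$ and $|y_i|\le B$. Put $\nu_B=N\min_i\pi_i$.

**C2. Reference design.** The sample $S_R$ is independent of $(\delta,y)$. Let $\nu_R$ be such that $\operatorname{Var}\langle\delta^Rz/\pi^R\rangle\le\|z\|^2/\nu_R$ for all $z$. Put $n=\min(\nu_B,\nu_R)$.

**C3. Pseudo-weights.** The weights $\omega_i$, $i\in S_B$, estimate $1/(N\pi_i)$. They are computed from the covariates, memberships, design weights and independent randomization, without the outcomes.

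**C4. Outcome model.** The prior $\Pi$ on a parameter $\theta$ does not depend on the samples. Unit $i$ has prediction $f_i(\theta)\in[-B,B]$, and there may be a dispersion parameter $\eta(\theta)$. The pair $t_i=(f_i,\eta)$ lies in a compact rectangle on which the working log-likelihood $\ell(y;t)$ and its gradient in $t$ are bounded.

Every design satisfies C2 for some $\nu_R$. Under Poisson or stratified simple random sampling one can take $\nu_R$ of order $N\min_i\pi_i^R$. The samples may overlap without being linked, and $\pi_i^R$ need not be known on $S_B$.

Condition C3 includes the normalized pseudo-weights of Rafei et al. (2021), averaged over their posterior. Condition C4 includes normal, logistic and probit models on a bounded range, and the working likelihood need not be correct. The range can be enforced by discarding draws that leave it.

### 2.2 Doubly robust adjustment under a two-step Bayesian framework

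Write $\ell_i=\ell(y_i;t_i)$ and let
$$\rho(d\theta)\propto\exp\Big\{\sum_{i\in S_B}\ell_i(\theta)\Big\}\Pi(d\theta)$$
be the posterior. We write $\rho(G)$ for the posterior mean of $G$. Take $M$ independent draws $\theta^{(l)}$ from $\rho$, and let $\hat f_i$ be the average of $f_i^{(l)}=f_i(\theta^{(l)})$. Apart from the pairing of QR and PM draws, the estimator of Rafei et al. is
$$\hat\mu_{DR}=\sum_{i\in S_B}\omega_i(y_i-\hat f_i)+H(\hat f).$$
The benchmark is the oracle estimator
$$\tilde\mu=\langle\delta(y-m)/\pi\rangle+H(m).$$
The errors of the two working models are
$$\epsilon^2=E\,\rho(\|f-m\|^2),\qquad \epsilon_w^2=E\,\frac1N\sum_{i\in S_B}\frac{(N\omega_i\pi_i-1)^2}{\pi_i}.$$

### 2.3 A leave-one-out correction

For $i\in S_B$, reweight the existing draws so as to remove unit $i$:
$$\hat F_i=\frac{\sum_l f_i^{(l)}\exp\{-\ell_i(\theta^{(l)})\}}{\sum_l\exp\{-\ell_i(\theta^{(l)})\}}.$$
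The proposed estimator is
$$\hat\mu_{LO}=\hat\mu_{DR}+\sum_{i\in S_B}\Big(\omega_i-\frac1{\hat N_R}\Big)(\hat f_i-\hat F_i). \tag{2.1}$$
It needs no refitting. The term $1/\hat N_R$ accounts for overlap between the samples.

Let $\Lambda$ be the smallest number such that
$$\operatorname{Var}_\rho\Big\{\sum_{j\in S_B}\psi_j(t_j)\Big\}\le\Lambda\sum_{j\in S_B}\operatorname{Lip}(\psi_j)^2 \tag{2.2}$$
for all Lipschitz functions $\psi_j$. Thus $\Lambda$ is a Poincaré constant restricted to additive statistics. Define
$$v=\frac1N\sum_{i\in U}\operatorname{Var}_\rho(f_i),\qquad \kappa^2=E(\Lambda v).$$

**Theorem 1.** *Assume C1–C4 and let $\mathcal E=\{\hat N_R\ge N/2\}$. Then $P(\mathcal E^c)\le4/\nu_R$, and the following hold.*

*(a) With $C$ depending only on the bounds in C1 and C4,*
$$E\{1_{\mathcal E}|\hat\mu_{LO}-\tilde\mu|\}\le C\Big\{\epsilon\,\epsilon_w+\frac{\epsilon+\epsilon_w}{\sqrt n}+\frac{\epsilon}{\sqrt M}+\frac{\kappa}{\sqrt{\nu_B}}\Big\}. \tag{2.3}$$

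*(b) Suppose also that there is no parameter $\eta$, that $\partial_t\ell(y;t)=(y-t)/V(t)$ with $V$ bounded away from zero, and that $\max_i|f_i-m_i|\le a$ almost surely under $\Pi$. Then $\kappa$ may be replaced by $a\kappa$, with $C$ depending also on $\inf V$.*

If $\Lambda$ is bounded, then $\kappa\le C\epsilon$. For $M\ge n$, (2.3) is then the bound obtained by cross-fitting. In particular, $\hat\mu_{LO}$ is consistent as $n\to\infty$ if one of $\epsilon,\epsilon_w$ tends to zero and the other stays bounded.

We will use the following bound. Suppose $U$ is divided into cells $U_c$ whose vectors $(t_j)_{j\in U_c}$ are independent under $\rho$. The Cauchy–Schwarz inequality within each cell gives
$$\Lambda\le\max_c\sum_{j\in S_B\cap U_c}\operatorname{tr}\operatorname{Var}_\rho(t_j). \tag{2.4}$$
With a single cell this holds for every prior.

### 2.4 Variance estimation

Let $\hat v_R(z)$ be a design-based variance estimator for $H(z)$. We require it to be a non-negative quadratic form determined by $S_R$, with $E\{1_{\mathcal E}\hat v_R(z)\}\le C\|z\|^2/\nu_R$. Define
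$$\hat V=\sum_{i\in S_B}\omega_i\Big(\omega_i-\frac1{\hat N_R}\Big)(y_i-\hat F_i)^2+\hat v_R(\hat f).$$

**Corollary 1.** *Assume C1–C4 with fixed bounds, $n\to\infty$ and $M\ge n$. Suppose the oracle quantities satisfy*
$$\sqrt n\{H(m)-\langle m\rangle\}\Rightarrow N(0,\tau_R),\quad n\hat v_R(m)\to_p\tau_R,\quad \frac n{N^2}\sum_i\frac{1-\pi_i}{\pi_i}\operatorname{Var}(y_i)\to\tau_B,$$
*with $\tau_R+\tau_B>0$. If*
$$\epsilon+\epsilon_w\to0,\qquad \sqrt n\,\epsilon\,\epsilon_w\to0,\qquad n\kappa^2/\nu_B\to0, \tag{2.5}$$
*then $(\hat\mu_{LO}-\bar y_U)/\hat V^{1/2}\Rightarrow N(0,1)$.*

No between-imputation component is needed. The last condition in (2.5) weakens as $S_B$ grows relative to $S_R$.

### 2.5 Optimality among all uses of the posterior draws

One might hope that a better use of the draws would remove the last term of (2.3) for every prior. This is false, even in a favourable setting.

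Take binary outcomes with the Bernoulli likelihood, and let the reference survey be a census linked to $S_B$. Let $n$ now denote the nominal size of $S_B$, and put $\pi_0=n/N$. Let $\mathcal C(a,b,\Lambda_0)$ consist of the triples $(m,\pi,\Pi)$ for which

- $m_i,f_i\in[1/8,7/8]$ and $\max_i|f_i-m_i|\le a$, almost surely under $\Pi$;
- $\pi_0/2\le\pi_i\le2\pi_0$ and $\langle|\pi/\pi_0-1|\rangle\le b$;
- $E\Lambda\le\Lambda_0$.

Here $a$ is the accuracy of the PM and $b$ is the accuracy of the weights $\omega_i=1/n$. An estimator may be any function of $(\delta_i,\delta_iy_i)_{i\in U}$ and of $M$ independent posterior draws of $(f_i)_{i\in U}$. It may know $n,N,a,b,\Lambda_0$, but has no other access to $\Pi$. Put
$$r(L)=\frac1{\sqrt n}+ab+\min\Big\{b,\ \frac{a^2}{L}\sqrt{\frac{\Lambda_0}{n}}\Big\}.$$

**Theorem 2.** *There are universal constants $c_0,c,C>0$ with the following property. If $n\le c_0N$, $n^{-1/2}\le a\le c_0$, $0\le b\le c_0$, $0\le\Lambda_0\le na^2$ and $M\ge n$, then*
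$$c\,r(\log M)\le\inf_{\hat\mu}\ \sup_{\mathcal C(a,b,\Lambda_0)}E|\hat\mu-\bar y_U|\le C\,r(1).$$
*The upper bound is attained by $\hat\mu_{LO}$ or by the weighted mean $n^{-1}\sum_{S_B}y_i$.*

By (2.4), $E\Lambda\le2na^2$ always holds, so the stated range of $\Lambda_0$ is the whole range up to a constant. Suppose $M$ is polynomial in $n$ and the weights alone are not root-$n$ accurate. Up to a logarithm, root-$n$ estimation is then possible exactly when
$$ab\lesssim n^{-1/2}\qquad\text{and}\qquad\Lambda_0a^4\lesssim1 .$$

For example, take $a=n^{-1/7}$, $b=n^{-2/5}$ and $\Lambda_0=na^2$. The product condition holds, yet any root-$n$ estimator needs at least $\exp(cn^{1/14})$ draws.

## 3. Analytical study

### 3.1 Example I: the correction is needed

Let $y_i$ be Bernoulli with mean $1/2-s$, where $0<s\le1/4$. Let $\pi_i=\pi_0\le1/2$ and $\omega_i=1/|S_B|$, and let $S_R$ be a census. Give the $f_i$ independent uniform priors on $[1/2-s,1/2+s]$. Then $\epsilon\le2s$ and $\Lambda\le1$.

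The posterior mean of $f_i$ is $1/2+(4s^2/3)\,\delta_i(y_i-1/2)$. Write $\bar y_B$ for the mean of $S_B$. With exact posterior means in place of Monte Carlo averages,
$$\hat\mu_{LO}=\bar y_B,\qquad \hat\mu_{DR}=\bar y_B-\frac{4s^2}{3}\Big(1-\frac{|S_B|}{N}\Big)\Big(\bar y_B-\frac12\Big).$$
Therefore
$$\hat\mu_{DR}-\bar y_U=\tfrac43(1-\pi_0)s^3+O_p(n^{-1/2}).$$
Although the QR model is exact, $\hat\mu_{DR}$ is inconsistent for fixed $s$. It is not root-$n$ consistent when $s\gg n^{-1/6}$. The corrected estimator is root-$n$ consistent in both cases.

### 3.2 Example II: log-concave priors

**Proposition 1.** *Suppose there is no parameter $\eta$ and $f_i=G(\zeta_i)$ with $G$ Lipschitz. Let $(\zeta_i)_{i\in U}$ have a log-concave prior on $I^N$, where $I$ is an interval on which $\partial_\zeta^2\ell(y;G(\zeta))\le-c_1<0$. Then $\Lambda\le\operatorname{Lip}(G)^2/c_1$.*

This covers normal (fixed working variance), logistic and probit models on a bounded range. The prior may be a Gaussian process, a Gaussian or Laplace prior on any number of coefficients, or a uniform prior on a convex class, restricted to that range. For all of these, the last condition in (2.5) follows from $\epsilon\to0$.

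### 3.3 Example III: Bayesian additive regression trees

Tree priors are not log-concave. However, $\Lambda$ can be controlled for any prior by using independent copies on cells of the covariate space. Every observation still enters one posterior.

**Proposition 2.** *Use a normal working likelihood with fixed variance $\sigma^2\ge4B^2$. Let $\Pi$ be a product of priors $\Pi_c$ over $J$ cells $U_c$. Suppose that, for some $k\ge1$ and every $c$,*
$$\Pi_c\Big\{\sum_{i\in U_c}\pi_i(f_i-m_i)^2\le k\Big\}\ge e^{-k}. \tag{3.1}$$
*Then, with $C$ depending only on $B$ and $\sigma$,*
$$\epsilon^2\le CJk/\nu_B,\qquad \kappa^2\le C(Jk/\nu_B)(k+\log J).$$

Now let the covariates $x_i$ lie in $[0,1]^d$, and divide this cube into $J$ congruent dyadic cubes. On each cube, use an independent BART prior with

- a fixed number of trees;
- splitting probability $p_0(1+\text{depth})^{-p_1}$, with $0<p_0<1$ and $p_1\ge0$;
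- a uniformly chosen variable, and a cutpoint chosen uniformly from a dyadic grid of mesh of order $1/n$;
- independent normal leaf values with fixed variance.

Condition the prior on $|f|\le B$, and use the likelihood of Proposition 2.

**Corollary 2.** *Suppose $m_i=m(x_i)$, where $m$ is Hölder of order $\alpha\in(0,1]$ and $|m|\le B/2$. Let $\nu_B\asymp n$, $\max_i\pi_i=O(n/N)$ and $\epsilon_w=O(n^{-\gamma})$, with $0<\gamma<1/2$. Take $J\asymp n^{\max(4\gamma-1,0)}$, and suppose each cube contains $O(N/J)$ units. Then (2.5) holds whenever*
$$\frac{\alpha}{2\alpha+d}+\gamma>\frac12 .$$

This is the usual product condition, and the choice of $J$ does not depend on $\alpha$. It allows arbitrarily small $\alpha$ when the weights are accurate enough. By comparison, Hölder balls are Donsker classes only for $\alpha>d/2$.

## 4. Discussion

For flexible priors, the double robustness of a single Bayesian fit depends on how the draws are used. The correction (2.1) recovers the cross-fitted rate when posterior dependence is weak. When dependence is strong, Theorem 2 shows that no post-processing does substantially better in the worst case. The analyst must then change the prior, as in Section 3.3, or refit on subsamples.

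The results have limitations. Outcomes and predictions are bounded, the draws are independent, and the prior is not tuned on the samples. Self-selection is independent across units, so the clustered application of Rafei et al. (2021) is not covered. The accuracy of the pseudo-weights is an input to the theory. The lower bound concerns sup-norm accuracy of the PM and methods that see the prior only through its draws.

Two questions remain open. One is to close the factor $\log M$ between the bounds of Theorem 2. The other is to find the size of $\Lambda$ for BART without cells, for which we have only the general bound (2.4).

## 5. Appendix: Theoretical proofs

Write $e_i=y_i-m_i$, $u_i=f_i-m_i$ and $\xi_i=\delta_i/\pi_i-1$. Let $\rho_{-i}$ and $\rho_{-ij}$ be the posteriors with the indicated units omitted. Put $F_i=\rho_{-i}(f_i)$, and set $\hat F_i=\hat f_i$ for $i\notin S_B$. Constants may change from line to line.

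### 5.1 Proof of Theorem 1

**Comparison of posteriors.** Since $\ell$ is bounded, $C^{-1}\le d\rho/d\rho_{-i}\le C$. Expectations of non-negative functions under the two measures therefore agree up to a constant factor. So do variances, because a variance is the minimum mean squared deviation from a constant.

The measure $\rho_{-i}$ is independent of $(\delta_i,y_i)$, so
$$E\{\delta_i\rho(u_i^2)\}\le C\pi_iE\rho(u_i^2).$$
The importance weights are bounded above and below, so $(\hat F_i-m_i)^2\le CM^{-1}\sum_l(f_i^{(l)}-m_i)^2$. Hence
$$E\|\hat f-m\|^2+E\|\hat F-m\|^2+E\langle(\delta/\pi)(\hat F-m)^2\rangle\le C\epsilon^2. \tag{5.1}$$

**Decomposition.** Let $\Delta_i=\delta_i(N\omega_i-1/\pi_i)$, so that $\epsilon_w^2=E\langle\pi\Delta^2\rangle$. Direct substitution gives
$$\hat\mu_{LO}-\tilde\mu=R_1-R_2+R_3+R_4-R_5-T, \tag{5.2}$$
where
$$R_1=\langle\Delta e\rangle,\qquad R_2=\langle\Delta(\hat F-m)\rangle,\qquad R_3=H(\hat f-m)-\langle\hat f-m\rangle,$$
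$$R_4=(1-N/\hat N_R)\langle\hat f-\hat F\rangle,\qquad R_5=\langle\xi(\hat F-F)\rangle,\qquad T=\langle\xi(F-m)\rangle.$$

Given the memberships and weights, the $e_i$ are independent and centred. Thus $ER_1^2\le B^2\epsilon_w^2/\nu_B$. Cauchy–Schwarz and (5.1) give $E|R_2|\le C\epsilon\epsilon_w$.

By C2, $E(\hat N_R/N-1)^2\le1/\nu_R$, which gives the bound on $P(\mathcal E^c)$. With $z=\hat f-m$,
$$R_3=(N/\hat N_R)\,\big\langle\delta^R(z-\langle z\rangle)/\pi^R\big\rangle .$$
Since $(\hat f,\hat F)$ is independent of $S_R$, C2 and (5.1) yield $E\{1_{\mathcal E}(R_3^2+R_4^2)\}\le C\epsilon^2/\nu_R$.

For $R_5$, the terms $(f_i^{(l)}-F_i)\exp\{-\delta_i\ell_i(\theta^{(l)})\}$ are independent and centred given the data. Hence
$$E\{(\hat F_i-F_i)^2\mid\delta,y\}\le C\rho_{-i}(u_i^2)/M.$$
The right side is independent of $\xi_i$, and $E|\xi_i|\le2$. It follows that $E|R_5|\le C\epsilon/\sqrt M$.

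**The main term.** It remains to prove that
$$ET^2\le C(\epsilon^2+\kappa^2)/\nu_B. \tag{5.3}$$
Since $F_i$ is independent of $\xi_i$ and $E\xi_i^2\le N/\nu_B$, the diagonal terms of $ET^2$ total at most $C\epsilon^2/\nu_B$.

For $i\ne j$, let $\mathcal D$ be the data of all other units. Given $\mathcal D$, the variable $\xi_j(F_i-m_i)$ depends only on $(\delta_j,y_j)$, and $\xi_i(F_j-m_j)$ depends only on $(\delta_i,y_i)$. Therefore
$$E\{\xi_i\xi_j(F_i-m_i)(F_j-m_j)\mid\mathcal D\}=(1-\pi_i)(1-\pi_j)\,g_{ij}g_{ji},$$
where
$$g_{ij}=E(F_i\mid\mathcal D,\delta_j=1)-E(F_i\mid\mathcal D,\delta_j=0).$$
Because $g_{ij}$ is independent of $\delta_j$, the off-diagonal terms total at most
$$\frac1{N^2}\sum_{i\ne j}Eg_{ij}^2\le\frac1{N\nu_B}\sum_iE\,\Gamma_i,\qquad \Gamma_i=\sum_{j\in S_B\setminus\{i\}}g_{ij}^2. \tag{5.4}$$

Fix $i$ and the data. For $j\in S_B\setminus\{i\}$, let $y'$ be an independent copy of $y_j$ and define
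$$h_j(t)=E_{y'}\frac{e^{\ell(y';t)}}{\rho_{-ij}(e^{\ell(y';t_j)})}-1,\qquad \psi_j(t)=h_j(t)\,\frac{e^{-\ell(y_j;t)}}{\rho_{-i}(e^{-\ell_j})}.$$
Bayes' rule gives $g_{ij}=\rho_{-ij}\{f_ih_j(t_j)\}$ and $\rho_{-ij}\{h_j(t_j)\}=0$. The second factor of $\psi_j$, evaluated at $t_j$, is $d\rho_{-ij}/d\rho_{-i}$. Thus
$$g_{ij}=\operatorname{Cov}_{\rho_{-i}}\{f_i,\psi_j(t_j)\}.$$
By C4, $\operatorname{Lip}(\psi_j)\le C$. Cauchy–Schwarz, the comparison of posteriors and (2.2) now give
$$\Gamma_i=\operatorname{Cov}_{\rho_{-i}}\Big\{f_i,\sum_jg_{ij}\psi_j(t_j)\Big\}\le C\{\operatorname{Var}_\rho(f_i)\,\Lambda\,\Gamma_i\}^{1/2}.$$
Hence $\Gamma_i\le C\Lambda\operatorname{Var}_\rho(f_i)$. Substituting in (5.4) proves (5.3), and with it part (a).

For part (b), restrict $t$ to the interval of admissible values with $|t-m_j|\le a$. On this interval the ratio in the definition of $h_j$ is $1+O(a)$. So $|h_j|\le Ca$ and
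$$h_j'(t)=E_{y'}\Big[\frac{y'-t}{V(t)}\{1+O(a)\}\Big]=\frac{m_j-t}{V(t)}+O(a)=O(a).$$
Thus $\psi_j$ has Lipschitz constant at most $Ca$ on this interval, and extends to the line with the same constant. The preceding argument gives $\Gamma_i\le Ca^2\Lambda\operatorname{Var}_\rho(f_i)$. ∎

### 5.2 Proof of Corollary 1

Theorem 1 and (2.5) give $\hat\mu_{LO}-\tilde\mu=o_p(n^{-1/2})$. Also
$$\tilde\mu-\bar y_U=\langle\xi e\rangle+\{H(m)-\langle m\rangle\},$$
and the two parts are independent. The summands of $\sqrt n\langle\xi e\rangle$ are independent, centred and bounded by $2B\sqrt n/\nu_B\to0$. Their total variance tends to $\tau_B$. By Lindeberg's theorem, $\sqrt n(\hat\mu_{LO}-\bar y_U)\Rightarrow N(0,\tau_B+\tau_R)$.

The first part of $\hat V$ equals $\sum_iz_i(z_i-z_i')$, where
$$z_i=\delta_i\omega_i(y_i-\hat F_i),\qquad z_i'=\delta_i(y_i-\hat F_i)/\hat N_R.$$
By (5.1), the definition of $\epsilon_w$ and $\hat N_R/N\to_p1$, these vectors lie within Euclidean distance $o_p(\nu_B^{-1/2})$ of $\delta e/(N\pi)$ and $\delta e/N$. The latter two have length $O_p(\nu_B^{-1/2})$. So the first part of $\hat V$ equals
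$$N^{-2}\sum_i\delta_i(1-\pi_i)e_i^2/\pi_i^2+o_p(\nu_B^{-1}).$$
This sum has mean $\{\tau_B+o(1)\}/n$ and variance $O(\nu_B^{-3})$. Finally,
$$|\hat v_R(\hat f)^{1/2}-\hat v_R(m)^{1/2}|\le\hat v_R(\hat f-m)^{1/2}=O_p(\epsilon/\sqrt{\nu_R}).$$
Hence $n\hat V\to_p\tau_B+\tau_R$. ∎

### 5.3 Proof of Theorem 2

**Upper bound.** Take $\omega_i=1/n$ in (5.2). For a census $R_3=R_4=0$. The terms $R_1$, $R_5$ and $\tilde\mu-\bar y_U$ have expected absolute value $O(n^{-1/2})$. Moreover $E|R_2|\le aE\langle|\Delta|\rangle\le ab$.

Since $v\le a^2$, the proof of Theorem 1(b) gives $ET^2\le C(a^2+a^4\Lambda_0)/n$. So $\hat\mu_{LO}$ has risk at most $C\{n^{-1/2}+ab+a^2\sqrt{\Lambda_0/n}\}$. The weighted mean has risk at most $b+Cn^{-1/2}$. The smaller of the two is at most $Cr(1)$.

**Reduction to testing.** Put $\beta=1/\{10\log(eM)\}$ and
$$r_1=n^{-1/2},\qquad r_2=ab,\qquad r_3=\min\{b,\ \beta a^2\sqrt{\Lambda_0/n}\}.$$
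Let $r_*$ be the largest of these. We construct two distributions over triples $(m,\pi,\Pi)$ such that

1. the induced laws of the observations are within total variation $0.2$;
2. under each, with probability at least $0.95$, the triple lies in the class and $\bar y_U$ lies in a specified set, where the two sets are at distance at least $cr_*$.

Thresholding an estimator gives a test between the two distributions, whose error probabilities sum to at least $0.8$. So, for some triple in the class, the error exceeds $cr_*/2$ with probability at least $1/4$. This implies the lower bound.

In each construction the $y_i$ are independent, in the third case given the block types defined below. Thus $\bar y_U$ is within $5N^{-1/2}$ of its corresponding mean with probability at least $0.99$. Since $N^{-1/2}\le\sqrt{c_0}\,r_*$, it suffices for small $c_0$ to separate these means by $cr_*$.

**The cases $r_*=r_1$ and $r_*=r_2$.** Let $\Pi$ be the point mass at $f\equiv1/2$, so that $\Lambda=0$.

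For $r_1$, take $\pi\equiv\pi_0$ and compare $m\equiv1/2$ with $m\equiv1/2+0.1n^{-1/2}$. The Kullback–Leibler divergence is at most $0.04$, and Pinsker's inequality applies.

For $r_2$, take independent uniform signs $s_i$, and set $m_i=1/2+as_i$ and $\pi_i=\pi_0(1+bs_i)$. Compare this with $m\equiv1/2+ab$ and $\pi\equiv\pi_0$. The observations have identical laws, and the means differ by $ab$.

**The case $r_*=r_3$.** Now $r_3\ge n^{-1/2}$. The construction has three steps.

*Step 1: two types of unit.* Let $h=a/C_1$, where the universal constant $C_1\ge1$ is specified below. Put $K=\lfloor1/(2h)\rfloor$ and $z_k=1/4+kh$ for $0\le k\le K$.

Consider a sampled unit with mean $z_k$, $k<K$, and a uniform prior on $\{z_k,z_{k+1}\}$. Update this prior with the likelihood raised to the power $\beta$. If $L_y$ is the likelihood ratio of $z_{k+1}$ to $z_k$, the resulting probability of $z_{k+1}$ is
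$$\tfrac12+\tfrac12\tanh\big(\tfrac\beta2\log L_y\big).$$
Write its expectation as $1/2-g_k$. We have $-E\log L_y\asymp h^2$, $|\log L_y|\le Ch$ and $\tanh x=x+O(|x|^3)$. Hence $g_k\asymp\beta h^2$ uniformly in $k$, for small $c_0$. Define
$$g=\min_kg_k,\qquad \phi_k=\min(k+1,K-k)/K\quad(-1\le k\le K),$$
and put $p_k=g\phi_k/g_k\in[0,1]$ for $0\le k<K$, with $p_{-1}=p_K=0$.

A *type 1* unit has $\pi_i=\pi_0$ and $m_i=z_k$, with $k$ uniform on $\{0,\dots,K\}$. With probability $p_k$ its base prior is uniform on $\{z_k,z_{k+1}\}$; otherwise it is the point mass at $z_k$. Let $f_i^*$ be a draw from its base prior updated with the likelihood to the power $\beta$.

Let $q_0$ and $q_1$ be the laws of $f_i^*$ given $\delta_i=0$ and $\delta_i=1$. Then
$$q_0(z_k)=\frac{1-p_k/2+p_{k-1}/2}{K+1}\ge\frac1{2(K+1)},\qquad q_1(z_k)-q_0(z_k)=\frac{g(\phi_k-\phi_{k-1})}{K+1}.$$
Since $|\phi_k-\phi_{k-1}|\le1/K$ and $\sum_k\phi_k\ge K/4$, summation by parts gives
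$$|q_1/q_0-1|\le C\beta h^3,\qquad \sum_k|q_0-q_1|(z_k)\le g/K,\qquad \sum_kz_k(q_0-q_1)(z_k)\ge gh/8. \tag{5.5}$$

Under the type 1 law define
$$\pi^*(z)=P(\delta_i=1\mid f_i^*=z),\qquad m^*(z)=P(y_i=1\mid\delta_i=1,f_i^*=z).$$
By (5.5), $|\pi^*/\pi_0-1|\le C\beta h^3$. Given a unit's mean and base prior, the probability of each possible value of $f_i^*$ changes by a factor $1+O(h)$ between $y_i=0$ and $y_i=1$. Also $|f_i^*-m_i|\le h$. Bayes' rule therefore gives $|m^*(z)-z|\le C_1h$ for a universal constant $C_1$. This is the constant used to define $h$.

For a *type 0* unit, draw $f_i^*$ from $q=(1-\pi_0)q_0+\pi_0q_1$. Set $\pi_i=\pi^*(f_i^*)$ and $m_i=m^*(f_i^*)$, and let the base prior be the point mass at $f_i^*$. By construction, $(\delta_i,\delta_iy_i,f_i^*)$ has the same law for both types.

The outcome means of the two types are $\mu_0=\sum m^*q$ and $\mu_1=\sum m^*q_1$. By (5.5), for small $c_0$,
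$$\mu_0-\mu_1=(1-\pi_0)\sum m^*(q_0-q_1)\ge(1-\pi_0)\Big(\frac{gh}8-\frac{C_1hg}{K}\Big)\ge c\beta a^3. \tag{5.6}$$

*Step 2: two types of block.* A type 0 block consists of independent type 0 units, and its prior is the point mass at their vector $f^*$.

A type 1 block consists of independent type 1 units. Let $\Pi_0$ be the product of their base priors. Independently of the data, take a Poisson process $\{s_k\}$ on $(0,\infty)$ with intensity $\beta s^{-\beta-1}ds$, with independent marks $\theta_k\sim\Pi_0$. The block's prior gives mass proportional to $s_k$ to $\theta_k$.

Condition on the unit parameters and the data, and let $L(\theta)$ be the block likelihood. By the mapping theorem, $\{(s_kL(\theta_k),\theta_k)\}$ is a Poisson process with intensity
$$\beta s^{-\beta-1}ds\;L(\theta)^\beta\,\Pi_0(d\theta).$$
Thus the ranked posterior weights have the Poisson–Dirichlet $(\beta,0)$ law, whatever the data. They are independent of the atoms, which are independent draws from the measure proportional to $L^\beta\Pi_0$.

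Under this law, $M$ draws all select the same atom with probability $\prod_{l=1}^{M-1}(1-\beta/l)$ (Pitman, 2006, Chapter 3). That probability is at least $1-\beta\log(eM)=0.9$. The event is independent of the data and of the value of the selected atom. Conditional on it, Step 1 shows that the block's observations have exactly their type 0 law.

Write $Q_0$ and $Q_1$ for the laws of the observations in the two types of block. We have shown that $Q_1\ge0.9\,Q_0$, and so
$$\chi^2(Q_0\|Q_1)\le1/9. \tag{5.7}$$

*Step 3: the two hypotheses.* For a large universal constant $C_2$, let
$$J=\lceil C_2(\beta a^3/r_3)^2\rceil .$$
The definition of $r_3$ gives $J\ge C_2na^2/\Lambda_0\ge C_2$. Since $r_3\ge n^{-1/2}$, we also have $J\le n$ once $c_0$ is small.

Divide $U$ into $J$ blocks with sizes between $N/(2J)$ and $2N/J$. Generate the blocks independently and take the product of their priors. Under the first hypothesis every block has type 1. Under the second, each block independently has type 0 with probability $J^{-1/2}$.

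By (5.7), the chi-squared divergence between the observation laws is at most $\{1+1/(9J)\}^J-1\le e^{1/9}-1$. Their total variation distance is therefore below $0.2$.

Under the second hypothesis, the fraction of type 0 units lies in $[J^{-1/2}/4,\,4J^{-1/2}]$ with probability at least $0.98$, for large $C_2$. On this event, (5.6) separates the means by at least $c\beta a^3/\sqrt J\ge c'r_3$. On the same event,
$$\langle|\pi/\pi_0-1|\rangle\le C\beta a^3/\sqrt J\le Cr_3/\sqrt{C_2}\le b .$$

The range conditions and $\max_i|f_i-m_i|\le a$ hold by Step 1. It remains to check $\Lambda$. If $n_c$ is the sample size in block $c$, then $Ee^{n_c}\le e^{8n/J}$. By (2.4),
$$E\Lambda\le a^2E\max_cn_c\le a^2(\log J+8n/J)\le\log n+8\Lambda_0/C_2 .$$
Finally, $r_3\ge n^{-1/2}$ and $M\ge n$ imply $\Lambda_0\ge\beta^{-2}\ge2\log n$. Taking $C_2\ge16$ gives $E\Lambda\le\Lambda_0$. ∎

### 5.4 Proof of Proposition 1

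Marginals of log-concave measures are log-concave, so the prior of $(\zeta_j)_{j\in S_B}$ is log-concave. Its posterior is therefore $c_1$-strongly log-concave on its affine support. For such a measure, the inequality of Brascamp and Lieb (1976) gives $\operatorname{Var}(\Psi)\le c_1^{-1}E|\nabla\Psi|^2$ for Lipschitz $\Psi$. Apply it to $\Psi=\sum_j\psi_j\{G(\zeta_j)\}$. ∎

### 5.5 Proof of Proposition 2

We use a standard exponential-moment argument for tempered posteriors (Zhang, 2006). Put $\lambda=\sigma^{-2}$. For a fixed cell, with sums taken over that cell, define
$$X=\lambda\sum\delta_i\Big(e_iu_i-\frac{u_i^2}2\Big),\qquad Q=\frac\lambda4\sum\delta_iu_i^2+\frac\lambda{16}\sum\pi_iu_i^2 .$$
The cell posterior is $e^X\Pi_c/Z$, where $Z=\Pi_c(e^X)$.

For fixed $f$, we have $\lambda u_i^2\le1$. Hoeffding's lemma gives $Ee^{\pm\lambda e_iu_i}\le e^{\lambda u_i^2/8}$. Averaging next over the $\delta_i$ yields
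$$Ee^{X+Q}\le1,\qquad Ee^{-X}\le\exp\Big\{2\lambda\sum\pi_iu_i^2\Big\}.$$
Let $A$ be the event in (3.1). Jensen's inequality gives $Z^{-1}\le e^k\,\Pi_c(e^{-X}\mid A)$, so $EZ^{-1}\le e^{Ck}$.

Put $W_c=\rho(Q)$. By Jensen's inequality and Cauchy–Schwarz,
$$Ee^{W_c/2}\le E\{\Pi_c(e^{X+Q})/Z\}^{1/2}\le e^{Ck}.$$
Markov's inequality and a union bound give $EW_c^2\le Ck^2$ and $E\max_cW_c^2\le C(k+\log J)^2$. Moreover,
$$v\le\rho(\|u\|^2)\le C\sum_cW_c/\nu_B,$$
and (2.4) gives $\Lambda\le C\max_cW_c$. Both conclusions follow by Cauchy–Schwarz. ∎

### 5.6 Proof of Corollary 2

Put $s=\alpha/(2\alpha+d)$. Divide each cell into $K\asymp\max(1,n^{1-2s}/J)$ congruent dyadic cubes. On each of these, $m$ varies by $O(n^{-s})$. The prior mass calculation is the usual one for trees (compare Ročková and Saha, 2019).

Consider the event that the first tree produces this partition and the other trees have no splits. Require also that each leaf value of the first tree lie within $1/n$ of $m$ at the leaf's centre, and that all other leaf values lie within $1/n$ of zero.

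There are $O(K)$ structural choices and leaf values, each with probability at least $n^{-C}$. The event therefore has probability at least $n^{-CK}$. For large $n$ it implies $|f|\le B$, so conditioning does not reduce its probability. It also implies
$$\sum_{i\in U_c}\pi_iu_i^2\le C(n/J)\,n^{-2s}\le CK .$$
Hence (3.1) holds with $k=CK\log n$, and Proposition 2 gives
$$\epsilon^2\le C\Big(n^{-2s}+\frac Jn\Big)\log n,\qquad \kappa^2\le C\Big(\frac{n^{1-4s}}J+\frac Jn\Big)\log^2n .$$
Write $j=\max(4\gamma-1,0)$. The assumptions $s+\gamma>1/2$ and $0<\gamma<1/2$ imply $1-4s<j<2\gamma<1$. Therefore $\epsilon\to0$, $\kappa\to0$ and $\sqrt n\,\epsilon\,\epsilon_w\to0$. ∎
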